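\documentclass[reqno]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{set}[thm]{Setting}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{ex}[thm]{Example}

\def\A{\mathcal{A}}
\def\J{\mathcal{J}}
\def\K{\mathcal{K}}
\def\L{\mathcal{L}}
\def\R{\mathcal{R}}
\def\S{\mathcal{S}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\jac{\mathfrak{j}}
\def\KK{\mathbb{K}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
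\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\chara}{char}

\title{On Cohen-Macaulay Rees algebras of modules of differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a reduced, locally complete intersection algebra, essentially of finite type over a field $k$ of characteristic zero. We prove that the Rees algebra of the module of differentials $\Omega_{R/k}$ is Cohen-Macaulay if and only if $\Omega_{R/k}$ is of linear type. This settles a problem going back to Simis, Ulrich, and Vasconcelos, and removes both the grading and the bound on embedding dimensions from a theorem of Costantini and Dang. The result holds for every module $E$ of projective dimension one for which the Jacobian ideal annihilates $\Ext^1_R(E,R)$. In each positive characteristic, we give a normal surface for which it fails.
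\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a reduced algebra essentially of finite type over a perfect field $k$, and let $\Omega=\Omega_{R/k}$ be its module of K\"ahler differentials. The spectrum of the symmetric algebra $\S(\Omega)$ is the union of the Zariski tangent spaces of $\mathrm{Spec}(R)$. Factoring out the $R$-torsion gives the Rees algebra $\R(\Omega)$, whose spectrum is the closure of the tangent bundle of the smooth locus. These two rings are the \textit{tangent algebras} studied by Simis, Ulrich, and Vasconcelos in \cite{SUV12}. The first is easy to present, as its equations are read off from a Jacobian matrix. The second records the limits of tangent vectors at singular points, and its equations are much harder to find. When $R$ is the homogeneous coordinate ring of a smooth projective variety, they include the equations of the tangential variety.

Suppose now that $R$ is locally a complete intersection, so that $\Omega$ has projective dimension at most one. By work of Avramov \cite{Avramov81}, Huneke \cite{Huneke81}, and Simis and Vasconcelos \cite{SV81}, the module $\Omega$ is of \textit{linear type}, meaning $\S(\Omega)=\R(\Omega)$, exactly when
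\begin{equation}\label{F1}
\edim R_\p \leq 2\dim R_\p -1 \quad \text{for every prime $\p$ of positive height.}
\end{equation}
In this case $\R(\Omega)$ is again locally a complete intersection, and in particular it is Cohen-Macaulay. One is led to ask whether $\R(\Omega)$ can be Cohen-Macaulay in any other case.

For arbitrary modules of projective dimension one this certainly happens. Large families of Cohen-Macaulay Rees algebras with non-linear equations are described in \cite{MU96}, \cite{SUV03}, and \cite{CPW}. Modules of differentials in characteristic zero appear to behave differently. For curves, the problem amounts to the fact that the Jacobian ideal of a singular point is not principal; see \cite{Lipman69,Nobile}. In higher dimension, Simis, Ulrich, and Vasconcelos \cite{SUV12} deduced (\ref{F1}) from the Cohen-Macaulayness of $\R(\Omega)$ under additional hypotheses. Costantini and Dang \cite{CD22} later did so for homogeneous complete intersections with $\edim R_\p\leq 2\dim R_\p$ at every homogeneous prime, that is, when (\ref{F1}) is known in advance to fail by at most one. To our knowledge, the general case has remained open. Our main result settles it.

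\begin{thmx}[Theorem \ref{mainomega}]\label{introomega}
Let $k$ be a field of characteristic zero, and let $R$ be a reduced $k$-algebra, essentially of finite type, which is locally a complete intersection. The following are equivalent.
\begin{itemize}
\item[(a)] $\R(\Omega_{R/k})$ is Cohen-Macaulay.
\item[(b)] $\R(\Omega_{R/k})$ is locally a complete intersection.
\item[(c)] $\Omega_{R/k}$ is of linear type.
\item[(d)] $\edim R_\p\leq 2\dim R_\p-1$ for every prime $\p$ of positive height.
\item[(e)] The reduction number of $\Omega_{R_\p/k}$ is at most $\dim R_\p-1$ for every prime $\p$ of positive height.
\end{itemize}
\end{thmx}

No grading is assumed, and there is no restriction on the codimension of $R$ or on its singular locus. In fact, the proof uses only one feature of $\Omega$, so it applies to a wider class of modules.

\begin{thmx}[Theorem \ref{mainmodule}]\label{intromodule}
Let $R$ be a local complete intersection, essentially of finite type over a field of characteristic zero, with Jacobian ideal $\jac$. Let $E$ be a finitely generated $R$-module of positive rank and projective dimension at most one such that $\jac\cdot\Ext^1_R(E,R)=0$. Then $\R(E)$ is Cohen-Macaulay if and only if $E$ is of linear type.
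\end{thmx}

One step of our proof parallels an idea of Costantini, Price, and Weaver \cite{CPW}, who build on \cite{BM16}. They study linearly presented modules of projective dimension one which are of linear type away from the closure of a single prime $\p$. This lets them write the defining ideal of the Rees algebra as a saturation $\L:\p^\infty$ of the ideal $\L$ of linear equations, and they go on to show that the saturation is the single colon $\L:\p$. We arrive at a saturation of the same kind by localizing at a minimal prime $\p$ at which (\ref{F1}) fails. Our matrix is not linear, and we do not determine the whole saturation. However, in degree $d=\dim R_\p$ it is again a single colon, this time by the Jacobian ideal (Proposition \ref{colon}). If the Rees algebra is Cohen-Macaulay, then the equations of degree $d$ modulo $\L$ form a symmetric power of a determinantal module of finite length (Proposition \ref{determinantal}). This step is close to the Fitting ideal criterion of \cite[4.7]{SUV03}, which is obtained there through generic Bourbaki ideals.

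It remains to see that the Jacobian ideal cannot annihilate such a module. We lift the module to the ambient regular ring and view the equations of $R$ as a system of parameters on the lift. A trace computation then shows that the length of the module would be zero in $k$ (Theorem \ref{trace}). This is an instance of the calculus of residues through Hochschild homology due to Lipman \cite{Lipman87}, and it extends the theorem of Scheja and Storch \cite{SS75} that the Jacobian determinant of an Artinian complete intersection is nonzero in characteristic zero. The characteristic enters only here. Consequently, in characteristic $p$ we obtain a divisibility constraint (Theorem \ref{divisibility}) in place of a contradiction.

The paper is arranged as follows. Section \ref{prelim} gathers the background on blowup algebras, Koszul complexes, and reduction numbers. In Section \ref{pdone} we analyze the equations of degree $d$ for a module of projective dimension one. Section \ref{tracesection} contains the trace computation. In Section \ref{omegasection} we prove Theorems \ref{introomega} and \ref{intromodule}, show by example that they fail in every positive characteristic, and close with two questions.

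\section{Preliminaries}\label{prelim}

All rings are Noetherian, and modules are finitely generated, with the exception of local cohomology modules. We write $\mu(-)$ for the minimal number of generators, $\lambda(-)$ for length, and $I_t(\varphi)$ for the ideal of $t\times t$ minors of a matrix $\varphi$.

\subsection{Blowup algebras}

Let $(R,\m)$ be a Cohen-Macaulay local ring of dimension $d$, and let $E$ be an $R$-module of rank $e>0$ with a presentation $R^c\overset{\varphi}{\to}R^n\to E\to 0$. The symmetric algebra of $E$ is
$$\S(E)=R[T_1,\ldots,T_n]/\L,\qquad \L=(\ell_1,\ldots,\ell_c),\qquad [\ell_1\ldots\ell_c]=[T_1\ldots T_n]\cdot\varphi.$$
Let $\A$ denote the $R$-torsion of $\S(E)$. The \textit{Rees algebra} of $E$ is $\R(E)=\S(E)/\A=R[T_1,\ldots,T_n]/\J$, so that $\A=\J/\L$. We call $E$ of \textit{linear type} if $\A=0$. These constructions commute with localization. Subscripts, as in $\S_j(E)$, $\R_j(E)$, and $\A_j$, refer to the degree in the variables $T_i$.

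The \textit{analytic spread} of $E$ is $\ell(E)=\dim\R(E)/\m\R(E)$. Since $\dim\R(E)=d+e$ and $\R(E)$ is torsion-free over $R$, one has $\ell(E)\leq d+e-1$ whenever $d\geq1$. If $R/\m$ is infinite, there are submodules $U\subseteq E$ generated by $\ell(E)$ elements over whose symmetric algebra $\R(E)$ is finite. The \textit{reduction number} $r(E)$ is the least $r$ for which $\R_{r+1}(E)=U\R_r(E)$ for some such $U$.

\begin{defn}
The module $E$ satisfies $G_s$ if $\mu(E_\p)\leq\dim R_\p+e-1$ whenever $1\leq\dim R_\p\leq s-1$. It satisfies $G_\infty$ if this holds for all $s$.
\end{defn}

The following result is classical. We include the short proof.

\begin{prop}[\cite{Avramov81,Huneke81,SV81}]\label{lineartype}
Suppose that $\varphi$ is injective. Then $E$ is of linear type if and only if it satisfies $G_\infty$. In that case $\ell_1,\ldots,\ell_c$ is a regular sequence.
\end{prop}

\begin{proof}
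If $E$ is of linear type, then $\mu(E_\p)=\ell(E_\p)\leq\dim R_\p+e-1$ for all $\p$ of positive height.

Conversely, assume $G_\infty$, and note that $c=n-e$. Let $\q\supseteq\L$ be a prime of $R[T_1,\ldots,T_n]$ lying over $\p$. Over the residue field of $\p$, the forms $\ell_i$ span a space of dimension $n-\mu(E_\p)$. Hence $\hgt\q\geq\hgt\p+n-\mu(E_\p)$. This bound equals $c$ if $\p$ is a minimal prime, and is at least $c+1$ otherwise. So $\ell_1,\ldots,\ell_c$ is a regular sequence, and the associated primes of $\L$, all of height $c$, lie over minimal primes of $R$. Thus $\A=0$.
\end{proof}

\subsection{Koszul complexes}

Fix an integer $d\geq1$. For a map $\varphi\colon R^c\to R^n$ over any ring $R$, let $\KK(\varphi)$ be the degree $d$ strand of the Koszul complex of $\ell_1,\ldots,\ell_c$, namely
$$\KK(\varphi):\quad 0\to F_d\to\cdots\to F_1\to F_0,\qquad F_i=\textstyle\bigwedge^iR^c\otimes\S_{d-i}(R^n).$$
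Its zeroth homology is $\S_d(\coker\varphi)$. We use the acyclicity lemma of Peskine and Szpiro in the following form: a complex of finite free modules of length at most $d$ is acyclic, provided it is acyclic at every prime of depth less than $d$.

\begin{lemma}\label{strand}
Let $R$ be a Cohen-Macaulay ring, and let $\psi$ be a $t\times(t+d-1)$ matrix over $R$ with $\hgt I_t(\psi)\geq d$. Then $\KK(\psi)$ is a free resolution of $\S_d(\coker\psi)$.
\end{lemma}

\begin{proof}
At a prime of depth less than $d$, the map $\psi$ is surjective. After a change of bases, the Koszul complex there is that of $T_1,\ldots,T_t$ together with $d-1$ zeros. Its homology is the exterior algebra on $d-1$ generators of degree one, which vanishes in degree $d$. Now apply the acyclicity lemma.
\end{proof}

The next lemma is the usual way of computing the torsion of a symmetric power.

\begin{lemma}\label{shift}
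Let $(R,\m)$ be a Cohen-Macaulay local ring of dimension $d\geq1$, and let $0\to F_d\to\cdots\to F_0$ be a free resolution of a module $M$. There is an isomorphism
$$H^0_\m(M)\cong\ker\big(H^d_\m(F_d)\to H^d_\m(F_{d-1})\big),$$
which is natural with respect to maps of such resolutions.
\end{lemma}

\begin{proof}
Let $Z_i$ be the cokernel of $F_{i+1}\to F_i$, so that $Z_0=M$. Free modules have local cohomology only in degree $d$. Hence the connecting maps give $H^0_\m(Z_0)\cong H^1_\m(Z_1)\cong\cdots\cong H^{d-1}_\m(Z_{d-1})$. The sequence $0\to F_d\to F_{d-1}\to Z_{d-1}\to0$ identifies the last module with the asserted kernel.
\end{proof}

\subsection{Reduction numbers}

We use the Cohen-Macaulay property of a Rees algebra only through the following bound. Simis, Ulrich, and Vasconcelos derive it from the case of ideals by means of a generic Bourbaki ideal. For Gorenstein rings there is also a proof by duality, which we record for completeness.

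\begin{thm}[{\cite[4.2]{SUV03}}]\label{rednumber}
Let $R$ be a Gorenstein local ring of dimension $d\geq1$ with infinite residue field, and let $E$ be a module of rank $e>0$. If $\R(E)$ is Cohen-Macaulay, then $r(E)\leq d-1$.
\end{thm}

\begin{proof}
Write $\R=\R(E)=P/\J$ with $P=R[T_1,\ldots,T_n]$. The associated primes of $\J$ lie over minimal primes of $R$. Over the total quotient ring of $R$, the algebra $\R$ becomes a polynomial ring in $e$ variables. So $\J$ is unmixed of height $n-e$. The canonical module $\omega=\Ext^{n-e}_P(\R,P(-n))$ has the same associated primes as $\R$, so it is torsion-free over $R$. Over the total quotient ring it is generated in degree $e$. Therefore $\omega_j=0$ for $j<e$.

Let $G_\bullet$ be a graded resolution of $\omega$ by finite free $P$-modules. As $\R$ is Cohen-Macaulay, the only cohomology of $\Hom_P(G_\bullet,P(-n))$ is $\R$, in position $n-e$. The terms of this complex have local cohomology with respect to $P_+=(T_1,\ldots,T_n)$ only in position $n$, and
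$$H^n_{P_+}\big(\Hom_P(G_i,P(-n))\big)_j\cong\Hom_R\big([G_i]_{-j},R\big).$$
Since $[G_\bullet]_{-j}$ is a free resolution of $\omega_{-j}$ over $R$, it follows that
$$H^i_{P_+}(\R)_j\cong\Ext^{i-e}_R(\omega_{-j},R).$$
The right side vanishes unless $j\leq-e$. It also vanishes if $i-e\geq d$, because $R$ is Gorenstein and $H^0_\m(\omega_{-j})=0$. Thus $H^i_{P_+}(\R)_j\neq0$ forces $i+j\leq d-1$, that is, $\R$ has Castelnuovo-Mumford regularity at most $d-1$.

Choose $U\subseteq E$ generated by $\ell(E)$ elements such that $\R$ is finite over $\S(U)$. The regularity of $\R$ is the same over $\S(U)$, and it bounds the degrees of the generators of $\R$ as an $\S(U)$-module \cite[16.3.1]{BS}. Hence $\R_d=U\R_{d-1}$.
\end{proof}

\section{Modules of projective dimension one}\label{pdone}

This section treats a module of projective dimension one which fails to be of linear type only at the maximal ideal. No ground field is needed.

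\begin{set}\label{modulesetting}
Let $(R,\m)$ be a Cohen-Macaulay local ring of dimension $d\geq1$ with infinite residue field. Let $E$ be an $R$-module of rank $e>0$ satisfying the following assumptions:
\begin{itemize}
\item[(i)] The module $E$ has a minimal free resolution $0\to R^c\overset{\varphi}{\to}R^n\to E\to0$.
\item[(ii)] The module $E$ satisfies $G_d$, and $n\geq d+e$.
\end{itemize}
Set $t=n-(d+e-1)$. Then $t\geq1$ and $c=t+d-1$.
\end{set}

As in \cite{CPW}, we begin by expressing the defining ideal as a saturation with respect to one prime.

\begin{prop}\label{saturation}
In Setting \ref{modulesetting}, we have $\J=\L:\m^\infty$, so that $\A=H^0_\m(\S(E))$. Moreover, $\KK(\varphi)$ is a free resolution of $\S_d(E)$.
\end{prop}

\begin{proof}
For each prime $\p\neq\m$, the module $E_\p$ satisfies $G_\infty$. By Proposition \ref{lineartype}, $\A_\p=0$ and $\KK(\varphi)_\p$ is acyclic. The first fact gives $\A\subseteq H^0_\m(\S(E))$, and the reverse containment holds because $\m$ contains a nonzerodivisor. The second fact and the acyclicity lemma show that $\KK(\varphi)$ is acyclic.
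\end{proof}

For a linear matrix over a polynomial ring, the $d\times d$ minors of the Jacobian dual are equations of degree $d$, and Cramer's rule places them in $\L:\m$. For an arbitrary matrix we can still place all equations of degree $d$ in a single colon of $\L$.

\begin{prop}\label{colon}
In Setting \ref{modulesetting}, let $a\in R$ annihilate $\Ext^1_R(E,R)$. Then $a\A_d=0$, or equivalently, $\J_d\subseteq\L:a$.
\end{prop}

\begin{proof}
We have $\Ext^1_R(E,R)=\coker\varphi^*$, so multiplication by $a$ on $(R^c)^*$ factors through $\varphi^*$. Dualizing, we obtain a map $\chi\colon R^n\to R^c$ with $\chi\varphi=a\cdot\id$. The last differential $\partial\colon F_d\to F_{d-1}$ of $\KK(\varphi)$ is the composition
$$\textstyle\bigwedge^dR^c\overset{\Delta}{\longrightarrow}\bigwedge^{d-1}R^c\otimes R^c\xrightarrow{\,1\otimes\varphi\,}\bigwedge^{d-1}R^c\otimes R^n,$$
where $\Delta$ is the comultiplication. The standard basis elements of $\bigwedge^dR^c$ are sent by $\Delta$ to signed sums of disjoint sets of basis elements, so $\Delta$ has a left inverse $\Delta'$. Then $\Delta'\circ(1\otimes\chi)\circ\partial=a\cdot\id$. It follows that $a$ annihilates the kernel of $H^d_\m(\partial)$. This kernel is $\A_d$, by Proposition \ref{saturation} and Lemma \ref{shift}.
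\end{proof}

When the reduction number is small, the module $\A_d$ has a second description.

\begin{prop}\label{determinantal}
In Setting \ref{modulesetting}, assume that $r(E)\leq d-1$. After invertible row operations on $\varphi$, the $t\times(t+d-1)$ submatrix $\varphi'$ formed by its last $t$ rows has the following properties:
\begin{itemize}
\item[(a)] The ideal $I_t(\varphi')$ is $\m$-primary.
\item[(b)] There is an isomorphism $\A_d\cong\S_d(\coker\varphi')$.
\end{itemize}
\end{prop}

\begin{proof}
By assumption, $\R_d(E)=U\R_{d-1}(E)$ for some submodule $U$ generated by $\ell(E)\leq d+e-1$ elements. By Nakayama's lemma, this equality depends only on the image of $U$ in $E/\m E$, and it persists when that image is enlarged. So we may assume that $U$ is generated by the first $d+e-1$ members of a minimal generating set of $E$. Write $\varphi$ with respect to this generating set. Then $\varphi'$ presents $E/U$, and there is an exact sequence
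$$\A_d\overset{\pi}{\longrightarrow}\S_d(E/U)\longrightarrow\R_d(E)/U\R_{d-1}(E)\longrightarrow0.$$
Thus $\pi$ is surjective.

By Proposition \ref{saturation}, $\A_d$ has finite length. Hence so does $\S_d(E/U)$, whose support is that of $E/U$, namely $V(I_t(\varphi'))$. The entries of $\varphi'$ lie in $\m$, and (a) follows.

Now Lemma \ref{strand} shows that $\KK(\varphi')$ resolves $\S_d(E/U)$. The projection $R^n\to R^t$ induces a map of resolutions $\KK(\varphi)\to\KK(\varphi')$, which is the identity on the last term $F_d=\bigwedge^dR^c$. By the naturality in Lemma \ref{shift}, $\pi$ is identified with an inclusion between two submodules of $H^d_\m(F_d)$. So $\pi$ is injective as well, which proves (b).
\end{proof}

\section{Jacobian ideals and traces}\label{tracesection}

We now show that the Jacobian ideal of a complete intersection cannot annihilate a module of the kind just produced, unless the characteristic divides its length.

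\begin{set}\label{cisetting}
Let $k$ be a perfect field, and let $(S,\n)$ be the localization of $k[X_1,\ldots,X_N]$ at a prime ideal. Let $f_1,\ldots,f_g\in\n$ be a regular sequence, and set $R=S/(f_1,\ldots,f_g)$. Let $\Theta=(\partial f_j/\partial X_i)$ be the $N\times g$ Jacobian matrix over $S$. The \textit{Jacobian ideal} of $R$ is $\jac=I_g(\Theta)R$.
\end{set}

Every local complete intersection essentially of finite type over $k$ has this form. The setting, together with the formation of $\jac$, is preserved under localization at primes of $R$.

We need one fact about Hochschild homology. Recall that $HH_g(S/k)$ is the $g$-th homology of the complex whose term in degree $i$ is $S^{\otimes(i+1)}$, with tensor products over $k$, and that the boundary map into degree $g$ is
$$b(a_0\otimes\cdots\otimes a_{g+1})=\sum_{i=0}^{g}(-1)^i\,a_0\otimes\cdots\otimes a_ia_{i+1}\otimes\cdots\otimes a_{g+1}+(-1)^{g+1}a_{g+1}a_0\otimes a_1\otimes\cdots\otimes a_g.$$
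By \cite[1.3.12]{Loday}, in any characteristic there is a well-defined $k$-linear map
\begin{equation}\label{HKR}
\textstyle\bigwedge^g\Omega_{S/k}\longrightarrow HH_g(S/k),\qquad
a_0\,da_1\wedge\cdots\wedge da_g\longmapsto\displaystyle\sum_\sigma\sgn(\sigma)\,a_0\otimes a_{\sigma(1)}\otimes\cdots\otimes a_{\sigma(g)},
\end{equation}
where $\sigma$ runs over the permutations of $1,\ldots,g$. The proof below evaluates a residue in the sense of \cite{Lipman87}, but requires nothing beyond (\ref{HKR}).

\begin{thm}\label{trace}
In Setting \ref{cisetting}, let $M$ be a Cohen-Macaulay $S$-module of dimension $g$ such that $M\otimes_SR$ has finite length $\nu$. If $\jac$ annihilates $M\otimes_SR$, then $\nu=0$ in $k$.
\end{thm}

\begin{proof}
As $k$ is perfect, the completion $\widehat S$ has a coefficient field $K$ containing $k$ \cite[28.3]{Matsumura}. Let $Q=K[[z_1,\ldots,z_g]]$ act on $\widehat M$ through $z_i\mapsto f_i$. The elements $f_1,\ldots,f_g$ are a system of parameters of $M$, hence an $M$-regular sequence. So $\widehat M$ is a finite free $Q$-module, and its rank is $\nu$. After choosing a basis, the action of $S$ on $\widehat M$ becomes a homomorphism of $k$-algebras
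$$\rho\colon S\longrightarrow\mathrm{Mat}_{\nu\times\nu}(Q),\qquad\text{with }\rho(f_j)=z_j\cdot\id.$$
For $a\in S$, let $D_i(a)$ be the matrix obtained by applying $\partial/\partial z_i$ to the entries of $\rho(a)$. The maps $D_i$ are $k$-linear and satisfy $D_i(aa')=D_i(a)\rho(a')+\rho(a)D_i(a')$. Define a $k$-linear map $\Phi\colon S^{\otimes(g+1)}\to Q$ by
$$\Phi(a_0\otimes\cdots\otimes a_g)=\tr\big(\rho(a_0)D_1(a_1)\cdots D_g(a_g)\big).$$

We claim that $\Phi\circ b=0$. Given $a_0,\ldots,a_{g+1}\in S$, set
$$u_i=\tr\big(\rho(a_0)D_1(a_1)\cdots D_i(a_i)\,\rho(a_{i+1})\,D_{i+1}(a_{i+2})\cdots D_g(a_{g+1})\big)\qquad\text{for }0\leq i\leq g.$$
Apply $\Phi$ to the tensors appearing in $b(a_0\otimes\cdots\otimes a_{g+1})$. The one with $i=0$ gives $u_0$. The one with $1\leq i\leq g$ gives $u_i+u_{i-1}$, by the product rule. The last one gives $u_g$, by the cyclic invariance of the trace. The claim follows, since
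$$u_0+\sum_{i=1}^g(-1)^i(u_i+u_{i-1})+(-1)^{g+1}u_g=0.$$

Therefore $\Phi$ induces a map on $HH_g(S/k)$. Composing with (\ref{HKR}), we obtain a $k$-linear map $\tau\colon\bigwedge^g\Omega_{S/k}\to Q$ with
$$\tau(a_0\,da_1\wedge\cdots\wedge da_g)=\sum_\sigma\sgn(\sigma)\tr\big(\rho(a_0)D_1(a_{\sigma(1)})\cdots D_g(a_{\sigma(g)})\big).$$
We evaluate $\tau$ on $df_1\wedge\cdots\wedge df_g$ in two ways. First, $D_i(f_j)$ is the identity matrix if $i=j$ and is zero otherwise. Only the trivial permutation contributes, and so
$$\tau(df_1\wedge\cdots\wedge df_g)=\tr(\id)=\nu.$$
Second, the chain rule gives
$$df_1\wedge\cdots\wedge df_g=\sum_{i_1<\cdots<i_g}\Delta_{i_1\ldots i_g}\,dX_{i_1}\wedge\cdots\wedge dX_{i_g},$$
where the coefficients are the maximal minors of $\Theta$. By hypothesis, each such minor $\Delta$ satisfies $\Delta\widehat M\subseteq(z_1,\ldots,z_g)\widehat M$. Thus all entries of $\rho(\Delta)$ lie in $(z_1,\ldots,z_g)$, and the formula for $\tau$ shows that $\tau(df_1\wedge\cdots\wedge df_g)$ lies in this ideal too. Hence the integer $\nu$ belongs to the maximal ideal of $Q$, so it is zero in $k$.
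\end{proof}

Determinantal modules lift to $S$, simply because matrices do. This allows us to apply the theorem to them.

\begin{cor}\label{notkilled}
In Setting \ref{cisetting}, let $\m$ be the maximal ideal of $R$ and assume that $d=\dim R\geq1$. Let $\psi$ be a $t\times(t+d-1)$ matrix with entries in $\m$ such that $I_t(\psi)$ is $\m$-primary, where $t\geq 1$. If $\jac$ annihilates $\S_d(\coker\psi)$, then $\chara k$ is positive and divides $\lambda(\S_d(\coker\psi))$.
\end{cor}

\begin{proof}
Lift $\psi$ to a matrix $\widetilde\psi$ with entries in $\n$, and set $M=\S_d(\coker\widetilde\psi)$. Then $M\otimes_SR=\S_d(\coker\psi)$ is a nonzero module of finite length, and the support of $M$ is $V(I_t(\widetilde\psi))$. The ideal $I_t(\widetilde\psi)+(f_1,\ldots,f_g)$ is $\n$-primary, so $\dim M\leq g$. As $\dim S=d+g$, this says that $\hgt I_t(\widetilde\psi)\geq d$. By Lemma \ref{strand}, $M$ has projective dimension at most $d$, and hence depth at least $g$. Thus $M$ is Cohen-Macaulay of dimension $g$. By Theorem \ref{trace}, the positive integer $\lambda(M\otimes_SR)$ is zero in $k$.
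\end{proof}

\section{Rees algebras of modules of differentials}\label{omegasection}

Combining the two previous sections gives a statement valid in every characteristic.

\begin{thm}\label{divisibility}
Let $R$ be as in Setting \ref{cisetting}, and let $E$ be an $R$-module as in Setting \ref{modulesetting} with $\jac\cdot\Ext^1_R(E,R)=0$. Suppose that $\R(E)$ is Cohen-Macaulay or, more generally, that $r(E)\leq d-1$. Then $\chara k$ is positive and divides the length of the torsion submodule $\A_d$ of $\S_d(E)$.
\end{thm}

\begin{proof}
The ring $R$ is Gorenstein, so $r(E)\leq d-1$ in either case, by Theorem \ref{rednumber}. By Proposition \ref{determinantal}, $\A_d\cong\S_d(\coker\varphi')$ for a $t\times(t+d-1)$ matrix $\varphi'$ with entries in $\m$ such that $I_t(\varphi')$ is $\m$-primary. By Proposition \ref{colon}, the ideal $\jac$ annihilates this module. The assertion now follows from Corollary \ref{notkilled}.
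\end{proof}

\begin{thm}\label{mainmodule}
Let $R$ be as in Setting \ref{cisetting}, with $\chara k=0$. Let $E$ be an $R$-module of positive rank and projective dimension at most one such that $\jac\cdot\Ext^1_R(E,R)=0$. The following are equivalent.
\begin{itemize}
\item[(a)] $\R(E)$ is Cohen-Macaulay.
\item[(b)] $\R(E)$ is locally a complete intersection.
\item[(c)] $E$ is of linear type.
\item[(d)] $E$ satisfies $G_\infty$.
\item[(e)] $r(E_\p)\leq\dim R_\p-1$ for every prime $\p$ of positive height.
\end{itemize}
\end{thm}

\begin{proof}
By Proposition \ref{lineartype}, conditions (c) and (d) are equivalent and imply (b). Clearly (b) implies (a). All residue fields of $R$ are infinite, so (a) implies (e) by Theorem \ref{rednumber}, applied to each $E_\p$.

Assume (e), and suppose that (d) fails. Let $e$ be the rank of $E$. Among the primes $\p$ of positive height with $\mu(E_\p)\geq\dim R_\p+e$, choose one of least height $d$. Then $E_\p$ satisfies $G_d$, so $R_\p$ and $E_\p$ are as in Setting \ref{modulesetting}. The Jacobian ideal of $R_\p$ is $\jac R_\p$, and it annihilates $\Ext^1_{R_\p}(E_\p,R_\p)$. Since $r(E_\p)\leq d-1$, Theorem \ref{divisibility} shows that $\chara k>0$, a contradiction.
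\end{proof}

It remains to check that the module of differentials meets these hypotheses. This is standard.

\begin{lemma}\label{omegalemma}
Let $R$ be as in Setting \ref{cisetting}, and assume that $R$ is reduced. Then $\Omega=\Omega_{R/k}$ has projective dimension at most one and rank $e=N-g\geq\dim R$, and $\jac\cdot\Ext^1_R(\Omega,R)=0$. Moreover, for every prime $\p$ of $R$,
$$\mu(\Omega_\p)-e=\edim R_\p-\dim R_\p.$$
\end{lemma}

\begin{proof}
Let $k(\p)$ be the residue field of $\p$. It is separable over the perfect field $k$, so $\mu(\Omega_\p)=\edim R_\p+\trdeg_kk(\p)$. On the other hand, $N-g=\dim R_\p+\trdeg_kk(\p)$. This gives the displayed formula and the inequality $e\geq\dim R$. At a minimal prime, $R_\p$ is a field and the formula reads $\mu(\Omega_\p)=N-g$. Hence $\Omega$ has rank $N-g$, and its presentation $\Theta\colon R^g\to R^N$ is injective. Finally, $\Ext^1_R(\Omega,R)$ is the cokernel of $\Theta^*\colon R^N\to R^g$, which is annihilated by $I_g(\Theta)$ by Cramer's rule.
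\end{proof}

\begin{thm}\label{mainomega}
Let $k$ be a field of characteristic zero, and let $R$ be a reduced $k$-algebra, essentially of finite type, which is locally a complete intersection. Then conditions {\rm(a)} through {\rm(e)} of Theorem \ref{introomega} are equivalent.
\end{thm}

\begin{proof}
Each condition can be checked after localizing at the primes of $R$. So we may assume that $R$ is as in Setting \ref{cisetting}. If $\dim R=0$, then $R$ is a field and all five conditions hold. Otherwise, Lemma \ref{omegalemma} shows that Theorem \ref{mainmodule} applies to $E=\Omega_{R/k}$, and that $G_\infty$ for this module is the inequality (\ref{F1}).
\end{proof}

We record two consequences. The first concerns cones over smooth varieties.

\begin{cor}
Let $X$ be a smooth nondegenerate complete intersection in a projective space over a field $k$ of characteristic zero, with homogeneous coordinate ring $R$. Then $\R(\Omega_{R/k})$ is Cohen-Macaulay if and only if $\mathrm{codim}\,X\leq\dim X$.
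\end{cor}

\begin{proof}
The ring $R$ is reduced, and it is regular away from the homogeneous maximal ideal. At that ideal, $\edim R-\dim R=\mathrm{codim}\,X$ and $\dim R-1=\dim X$.
\end{proof}

The second concerns the closure of the space of $s$-tuples of tangent vectors at smooth points, which is the spectrum of $\R(\Omega_{R/k}^{\oplus s})$.

\begin{cor}
Let $R$ be as in Theorem \ref{mainomega}, and let $s\geq1$. Then $\R(\Omega_{R/k}^{\oplus s})$ is Cohen-Macaulay if and only if $s(\edim R_\p-\dim R_\p)\leq\dim R_\p-1$ for every prime $\p$ of positive height.
\end{cor}

\begin{proof}
We may assume that $R$ is local of positive dimension. By Lemma \ref{omegalemma}, the module $\Omega_{R/k}^{\oplus s}$ satisfies the hypotheses of Theorem \ref{mainmodule}, and the stated inequality is its $G_\infty$ condition.
\end{proof}

\begin{rem}
The hypothesis on $\Ext^1_R(E,R)$ cannot be dropped from Theorem \ref{mainmodule}. For instance, the modules in \cite[Theorem B]{CPW} have projective dimension one over a polynomial ring and have Cohen-Macaulay Rees algebras, but they are not of linear type.
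\end{rem}

\subsection{Positive characteristic and further questions}

Theorem \ref{mainomega} is false in every positive characteristic, even for normal surfaces. In the example below, the Rees algebra is computed with a Jacobian dual matrix, in the manner of \cite{MU96,CPW}.

\begin{ex}\label{charp}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $a\geq2$ be an integer not divisible by $p$. Consider
$$R=k[x,y,z,w]_{(x,y,z,w)}/(x^a+y^aw+z^p,\ y^a+x^az+w^p).$$
Since $R/(x,y)$ is Artinian, $R$ is a complete intersection of dimension $2$ with system of parameters $x,y$. Its embedding dimension is $4$. The module $\Omega=\Omega_{R/k}$ is presented by
$$\Theta=\begin{pmatrix}ax^{a-1}&ax^{a-1}z\\ay^{a-1}w&ay^{a-1}\\0&x^a\\y^a&0\end{pmatrix}.$$
The ideal $I_2(\Theta)$ contains $x^{2a-1}$ and $y^{2a-1}$, so $R$ has an isolated singularity and is normal. Thus $\Omega$ is as in Setting \ref{modulesetting}, and it is not of linear type. The linear equations can be written as
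$$[\ell_1\ \ \ell_2]=[x^{a-1}\ \ y^{a-1}]\cdot B,\qquad B=\begin{pmatrix}aT_1&azT_1+xT_3\\awT_2+yT_4&aT_2\end{pmatrix}.$$

We claim that $\J$ equals $\K=\L+(\det B)$, and that this ideal is Cohen-Macaulay. Cramer's rule gives $\K\subseteq\J$. Every prime containing $\L$ has height at least $2$, because $\Omega$ is free on the punctured spectrum and $\hgt\m=2$. Also, $\K$ is the ideal of $2\times2$ minors of the matrix obtained by appending the column $(-y^{a-1},x^{a-1})^{T}$ to $B$. By the Hilbert-Burch theorem, $\K$ is perfect of height $2$. The only prime of height $2$ containing $\m$ is $\m R[T_1,\ldots,T_4]$. It does not contain $\K$, as $\det B\equiv a^2T_1T_2$ modulo $\m$. Hence $\K=\K:\m^\infty\supseteq\L:\m^\infty=\J$, where the last equality is Proposition \ref{saturation}. This proves the claim, and so $\R(\Omega)$ is Cohen-Macaulay.

By Lemma \ref{shift}, $\A_2$ is the Matlis dual of $R/I_1(\Theta)=R/(x^{a-1},y^{a-1})$. Its length is $(a-1)^2p^2$, in accordance with Theorem \ref{divisibility}.
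\end{ex}

In characteristic zero, our argument detects the failure of the Cohen-Macaulay property through the reduction number. It does not say at which primes of the Rees algebra the depth drops, and it leaves the following question open.

\begin{quest}
Let $R$ be as in Theorem \ref{mainomega}. If $\R(\Omega_{R/k})$ satisfies Serre's condition $S_2$, must $\Omega_{R/k}$ be of linear type?
\end{quest}

One may also hope to measure the failure numerically. Suppose that $R$ is a local ring as in Theorem \ref{mainomega}, with an isolated singularity, of dimension $d\geq1$ and embedding dimension at least $2d$. Theorem \ref{divisibility} shows that $r(\Omega_{R/k})\geq d$.

\begin{quest}
For such rings, what is the least possible value of $r(\Omega_{R/k})$ in terms of $d$ and $\edim R$?
\end{quest}

\end{document}
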